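\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{rem}[prop]{Remark}
\newtheorem{exa}[prop]{Example}
\newtheorem{defi}[prop]{Definition}

\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}

\begin{document}

\title{Moduli of vector bundles and stability thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we estimate the stability threshold $\delta$ of the moduli space of semistable bundles with fixed determinant on a curve. By degenerating basis type divisors to a torus bundle whose weights have barycentre zero, we prove that $\delta\geq\frac12$ for a general curve of any genus $g\geq2$, in every rank $r\geq3$ and every degree. The same bound holds for general hyperelliptic curves and general plane curves. As an application, the smooth moduli spaces carry K\"ahler metrics with a Ricci lower bound independent of the rank and the genus. The expected inequality $\delta>1$ is not proved here.
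\end{abstract}

\maketitle

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

In this paper, we study the moduli space $X=SU_C(r,\xi)$ of semistable vector bundles of rank $r$ and determinant $\xi$ on a smooth complex projective curve $C$ of genus $g\geq2$. It is a Fano variety of dimension $n=(r^2-1)(g-1)$ with Gorenstein canonical singularities \cite{DN, Bou}, and it is smooth when $r$ and $d=\deg\xi$ are coprime. We are interested in its stability threshold $\delta(X)$, introduced in \cite{FO, BJ}. A Fano variety is K-semistable if and only if $\delta\geq1$, and K-stable if and only if $\delta>1$ \cite{BJ, LXZ}. On a Fano manifold, $\min\{\delta,1\}$ is the greatest lower bound of Ricci curvature \cite{BBJ, CRZ}.

Xu and Zhuang ask for a proof that $X$ is K-stable \cite[Problem 9]{XZ}. In rank two and odd degree, Keller proved this for a general curve by a degeneration argument (see the accounts in \cite{XZ, CR}), and very recently Cheltsov and Ross proved it for every curve \cite{CR}. In higher rank, Wang and Wen showed that the tangent sheaf of $X$ is slope stable \cite{WW}, as K-stability predicts. To our knowledge, however, the literature contains no lower bound for $\delta(X)$ which is independent of $r$. Tian's $\alpha$-invariant cannot supply one, since $\alpha(X)\leq\frac1{2r}$ when $d=0$ (cf. Example \ref{exa-theta}).

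Our aim is to prove such a bound in all ranks, degrees and genera. Denote by $M_g$ the moduli space of smooth curves of genus $g$, and by $\overline M_g$ its Deligne-Mumford compactification. The main result is the following.

\begin{theo}\label{main}
Let $g\geq2$ and $r\geq3$. Let $S\subset M_g$ be an irreducible closed subvariety whose closure in $\overline M_g$ contains an irreducible curve with exactly one node, for instance $S=M_g$. Then there is a non-empty Zariski open subset $S^\circ\subset S$ such that
\begin{equation}\label{main-ineq}
\delta\big(SU_C(r,\xi)\big)\geq\frac12
\end{equation}
for every $C\in S^\circ$ and every line bundle $\xi$ on $C$.
\end{theo}

The estimate (\ref{main-ineq}) falls short of K-semistability by a factor of two, so it does not solve the problem of Xu and Zhuang. Remark \ref{rem-loss} locates the loss. On the other hand, the theorem needs no relation between $r$ and $g$, and no arithmetic condition on $r$ or $d$. For $g\geq4$, it shows that (\ref{main-ineq}) holds outside a subset of codimension at least two in $M_g$ (cf. Example \ref{exa-divisor}). It also has the following geometric consequences.

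\begin{cor}\label{cor-main}
Let $C\in S^\circ$ and $X=SU_C(r,\xi)$.
\begin{itemize}
\item[(1)] If $\gcd(r,d)=1$, then for every $t<\frac12$ there is a K\"ahler form $\omega\in2\pi c_1(X)$ with ${\rm Ric}(\omega)>t\omega$.
\item[(2)] For any $d$, the normalized volume of every closed point $x\in X$ satisfies
$$\widehat{\rm vol}(x,X)\geq\Big(\frac n{2n+2}\Big)^n(-K_X)^n.$$
\end{itemize}
\end{cor}

The proof has three steps. First, if (\ref{main-ineq}) fails, then it fails at a bundle which is the direct image of a line bundle on a cyclic \'etale cover of $C$ of degree $r$. This follows from Nadel vanishing and the Lefschetz formula. The use of invariant multiplier ideals goes back to Nadel \cite{Na}. Cheltsov and Ross use these two tools in rank two, where they prove the stronger statement that the centre of an invariant special valuation contains a whole Prym variety \cite[Section 2]{CR}.

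Secondly, we let $C$ acquire a node over which the cover becomes totally ramified. All the direct images then have limits in one smooth stack, which is a torus bundle over a stack of parabolic bundles. So no compactification of the degenerate moduli space is needed. Degenerations of this kind have been studied by Kausz, Solis, and Biswas and Hurtubise \cite{Ka, So, BH}. The weights of the torus on pluri-anticanonical sections lie in multiples of the simplex
\begin{equation}\label{polytope}
P=\{\mu\in\mathbb R^r/\mathbb R(1,\dots,1)~|~2+\mu_i-\mu_{i+1}\geq0,~\forall~ i\in\mathbb Z/r\},
\end{equation}
and their barycentre is the origin, as in the criterion of Wang and Zhu for toric manifolds \cite{WZ}.

Thirdly, the torus degenerates a suitable basis type divisor to an invariant one. By the vanishing of the barycentre, its part on the parabolic stack has degree two along each Hecke fibration, whatever $r$ is. We bound its singularities by a version of Hwang's product theorem \cite{Hw}, in the way Smirnov does on flag varieties \cite{Sm}.

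The sections are arranged as follows. In Section 1, we recall stability thresholds and reduce the estimate to fixed points. Section 2 collects the facts on moduli of bundles that we need. In Section 3, we study divisors on the parabolic stack. The degeneration is constructed in Section 4, and basis type divisors on its special fibre are estimated in Section 5. Theorem \ref{main} and Corollary \ref{cor-main} are proved in Section 6. Section 7 contains examples.

\section{Stability thresholds}

We work over $\mathbb C$. The statements of Sections 1 and 2 are algebraic, so they also hold over an algebraic closure of $\mathbb C((t))$, which is isomorphic to $\mathbb C$ as a field.

\subsection{Basis type divisors}

Let $X$ be a klt Fano variety. For $m$ sufficiently divisible, set $V=H^0(X,-mK_X)$ and $N=\dim V$. A basis $s_1,\dots,s_N$ of $V$ defines a \emph{basis type divisor}
\begin{equation}\label{basis-type}
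D=\frac1{mN}\sum_{j=1}^N\dv(s_j).
\end{equation}
We say that the basis, or $D$, is \emph{adapted} to a complete flag $V^1\subset\dots\subset V^N=V$ if $s_1,\dots,s_j$ span $V^j$ for each $j$.

Let $v$ be a divisorial valuation over $X$, with log discrepancy $A_X(v)$. Let $a_1\geq\dots\geq a_N$ be the jumping numbers of the filtration of $V$ by $v$, and put $S_m(v)=\frac1{mN}\sum_j a_j$. By \cite{BJ}, the limit $S(v)=\lim_m S_m(v)$ exists, and
$$\delta(X)=\inf_v\frac{A_X(v)}{S(v)}.$$
We need two general results.

\begin{theo}[{\cite[Theorem 1.2]{Zh}}]\label{zhuang}
If $\delta(X)<1$, then $\delta(X)$ is the infimum of $A_X(v)/S(v)$ over the ${\rm Aut}(X)$-invariant divisorial valuations.
\end{theo}

\begin{theo}[\cite{BLX}]\label{openness}
In a $\mathbb Q$-Gorenstein family of klt Fano varieties over a normal variety, $\min\{\delta,1\}$ of the geometric fibres is a constructible and lower semicontinuous function on the base.
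\end{theo}

Multiplier ideals commute with smooth pull-back. Thus they are defined on smooth algebraic stacks by means of smooth charts, and so is the klt condition. We also use the semicontinuity of log canonical thresholds (cf. \cite{Mu}, \cite[Section 9.5]{La}) in the following form.

\begin{lem}\label{semicont}
Let $B$ be $\mathbb A^1$ or $\Spec\mathbb C[[t]]$. Let $U\to B$ be smooth, with a section $x$, and let $D$ be an effective $\mathbb Q$-divisor on $U$ whose support contains no component of $U_0$. If $(U_0,D_0)$ is klt at $x(0)$, then $(U_b,D_b)$ is klt at $x(b)$ for the geometric generic point $b$ of $B$. When $B=\mathbb A^1$, the same holds for a general closed point $b$.
\end{lem}

The case of $\mathbb C[[t]]$ reduces to the usual statement over a variety, since all the data near $x$ are defined over a finitely generated subalgebra.

\subsection{Reduction to fixed points}

The next proposition should be compared with \cite[Proposition 2.1]{CR}.

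\begin{prop}\label{fixed-point}
Let $a$ be an automorphism of $X$ of finite order, and let $c$ be a rational number with $\delta(X)<c<1$. Then there are an integer $m$, a complete flag in $H^0(X,-mK_X)$ and a fixed point $x$ of $a$ such that $(X,cD)$ is not klt at $x$ for any basis type divisor $D$ adapted to the flag.
\end{prop}

\begin{proof}
By Theorem \ref{zhuang}, there are an $a$-invariant divisorial valuation $v$ and an $m$ with $A_X(v)<cS_m(v)$. The filtration of $V$ by $v$ is $a$-invariant, so it can be refined to an $a$-invariant complete flag $V^\bullet$. Let $\mathfrak b_j$ be the base ideal of $V^j$ and $\mathfrak b=\prod_j\mathfrak b_j$. Then $v(\mathfrak b_j)=a_j$, and so $v(\mathfrak b)=mNS_m(v)$. Thus
$$\cJ=\cJ\big(X,\mathfrak b^{\frac c{mN}}\big)$$
defines a non-empty $a$-invariant closed subscheme $Z$.

The sheaf $\mathfrak b\otimes\cO_X(-mNK_X)$ is globally generated and $-(1-c)K_X$ is ample. By Nadel vanishing, $H^i(X,\cJ)=0$ for $i>0$. Also $H^0(X,\cJ)=0$, and $H^i(X,\cO_X)=0$ for $i>0$. It follows that
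$$\sum_i(-1)^i\,{\rm tr}\big(a\,|\,H^i(Z,\cO_Z)\big)=1.$$
By the Lefschetz-Riemann-Roch theorem \cite{BFQ}, this sum vanishes for an automorphism of finite order of a projective scheme which has no fixed point. Hence $a$ fixes a point $x\in Z$. For an adapted basis, $s_1\cdots s_N$ is a section of $\mathfrak b\otimes\cO_X(-mNK_X)$. Therefore $\cJ(X,cD)\subset\cJ$, and $(X,cD)$ is not klt at $x$.
\end{proof}

\section{Moduli of vector bundles}

From now on, $r\geq3$. Let $\Bun=\Bun_C(r,\xi)$ be the stack of vector bundles $E$ of rank $r$ on $C$ with an isomorphism $\det E\cong\xi$. It is smooth and irreducible. Let $\cD$ be the line bundle on it with fibre $\det R\Gamma(C,E)^{-1}$. Then the anticanonical bundle is (cf. \cite{DN, BL, LS})
\begin{equation}\label{canonical}
\omega_{\Bun}^{-1}=\det R\Gamma(C,{\rm End}_0E)^{-1}\cong\cD^{2r}.
\end{equation}
These facts hold in any genus. Tensoring with a fixed line bundle identifies the stacks for two determinants whose degrees agree modulo $r$. It preserves $\cD$, because the line bundles $\det E_z$, $z\in C$, are trivial on $\Bun$.

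\subsection{The stack and the moduli space}

Let $g\geq2$ and $X=SU_C(r,\xi)$. The non-stable locus has codimension at least $(r-1)(g-1)\geq2$ in $\Bun$, and codimension at least two in $X$. Over the stable locus, $\Bun$ is a gerbe over $X$ with finite structure group. Hence
\begin{equation}\label{same-sections}
H^0(X,-mK_X)=H^0(\Bun,\omega_{\Bun}^{-m}).
\end{equation}

\begin{lem}\label{descent}
Let $s$ be a non-zero section in (\ref{same-sections}), $b>0$ a rational number and $E$ a polystable bundle. If $(\Bun,b\,\dv(s))$ is klt at $E$, then $(X,b\,\dv(s))$ is klt at $[E]$.
\end{lem}

\begin{proof}
Write the semistable locus of $\Bun$ as $[Q/H]$, where $Q$ is smooth, $H$ is a general linear group and $Q\to X$ is a good quotient. Over the stable locus, this is a principal bundle under the quotient $\bar H$ of $H$ by a finite central subgroup. The non-klt locus in $Q$ is closed and invariant, and it misses the closed orbit of $E$. So its image in $X$ is closed and misses $[E]$. Thus there is an affine neighbourhood $W$ of $[E]$ such that the pair is klt on the whole preimage $W_Q$ of $W$.

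We may assume that $K_W$ has a generator $\Omega$. Write $s=f\Omega^{-m}$. The product of $\Omega$ with a bi-invariant holomorphic volume form of $\bar H$ is a nowhere vanishing top form on the stable part of $W_Q$. It extends across codimension two to such a form $\Omega_Q$ on $W_Q$.

Let $\mathcal K\subset W$ be a compact neighbourhood of $[E]$ in the classical topology. The Kempf-Ness set of $W_Q$ maps properly onto $W$ \cite{Ne}, so $\mathcal K$ is the image of a compact set $\mathcal K'\subset W_Q$. Let $H_1$ be a compact neighbourhood of the identity in $\bar H$. The fibre over any stable point of $\mathcal K$ meets $H_1\mathcal K'$ in a set of measure at least ${\rm vol}(H_1)$. By Fubini's theorem,
$${\rm vol}(H_1)\int_{\mathcal K}|f|^{-2b}|\Omega|^2\leq\int_{H_1\mathcal K'}|f|^{-2b}|\Omega_Q|^2<\infty.$$
This integrability is the klt condition at $[E]$.
\end{proof}

Let $\pi:\tilde C\to C$ be a connected cyclic \'etale cover of degree $r$, and $\sigma$ a generator of its Galois group. Write $\pi_*\cO_{\tilde C}=\bigoplus_{j=0}^{r-1}\eta^j$, where $\eta^r\cong\cO_C$. Then $[E]\mapsto[E\otimes\eta]$ is an automorphism of $X$ of finite order. Its fixed points have a classical description (cf. \cite{NR}).

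\begin{lem}\label{prym}
Fix a line bundle $L_0$ on $\tilde C$ with $\det\pi_*L_0\cong\xi$. Let $E$ be a polystable bundle whose class in $X$ is fixed by $\eta$. Then there is a divisor $\Gamma$ on $\tilde C$ such that
$$E\cong\pi_*\big(L_0(\Gamma-\sigma^*\Gamma)\big).$$
\end{lem}

\begin{proof}
There is an isomorphism $\phi:E\otimes\eta\to E$. Its $r$-th iterate $\phi^r$ is an automorphism of $E$ which commutes with $\phi$. Choose a polynomial $h$ with $h(\phi^r)^r\phi^r=1$. Replacing $\phi$ by $h(\phi^r)\phi$, we get $\phi^r=1$. Then $E$ is a $\pi_*\cO_{\tilde C}$-module, so $E=\pi_*L$ for a line bundle $L$.

Write $L=L_0(\Gamma_1)$. Comparing determinants, we see that $\pi_*\Gamma_1$ is the divisor of a rational function on $C$. By Tsen's theorem, this function is a norm. Thus we may assume $\pi_*\Gamma_1=0$. The coefficients of $\Gamma_1$ then sum to zero on each orbit of $\sigma$, which means that $\Gamma_1=\Gamma-\sigma^*\Gamma$ for some $\Gamma$.
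\end{proof}

\subsection{Parabolic bundles and conformal blocks}

Set $\Lambda=\mathbb Z^r/\mathbb Z(1,\dots,1)$ and
$$\Lambda_k=\{\lambda\in\Lambda~|~\lambda_1\geq\dots\geq\lambda_r\geq\lambda_1-k\}.$$
We write $\lambda^*=(-\lambda_r,\dots,-\lambda_1)$ and $2\rho=(r-1,r-3,\dots,1-r)$. For $0\leq e<r$, let $\varpi_e=(1,\dots,1,0,\dots,0)$, with $e$ entries equal to $1$.

Let $\Sigma$ be a smooth projective curve of genus $\gamma$, with a line bundle $\xi'$ and distinct points $x_1,\dots,x_l$. Let $\cP\to\Bun_\Sigma(r,\xi')$ be the stack of bundles with a complete flag in each fibre $E_{x_j}$. If $A_1,\dots,A_r$ are the successive quotients of the flag at a point $x$, where $A_1$ is a quotient of $E_x$ and $A_r$ is a line in $E_x$, we put
$$L_x(\lambda)=\bigotimes_iA_i^{\lambda_i},\quad\lambda\in\Lambda.$$
By (\ref{canonical}),
\begin{equation}\label{canonical-par}
\omega_{\cP}^{-1}\cong\cD^{2r}\otimes\bigotimes_jL_{x_j}(2\rho).
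\end{equation}
For $\lambda^1,\dots,\lambda^l\in\Lambda_k$, denote by $N_\gamma(k;\lambda^1,\dots,\lambda^l)$ the dimension of the space of $\mathfrak{sl}_r$ conformal blocks of level $k$ and genus $\gamma$.

\begin{theo}[\cite{BL, Pa, LS}, \cite{TUY}]\label{verlinde}
Suppose that $\deg\xi'\equiv-e \pmod r$, where $0\leq e<r$. Then
\begin{equation}\label{blocks}
h^0\Big(\cP,\cD^k\otimes\bigotimes_jL_{x_j}(\lambda^j)\Big)=N_\gamma(k;\lambda^1,\dots,\lambda^l,k\varpi_e).
\end{equation}
Moreover, the factorization rule holds:
\begin{equation}\label{factorization}
N_g(k;k\varpi_e)=\sum_{\lambda\in\Lambda_k}N_{g-1}(k;\lambda,\lambda^*,k\varpi_e).
\end{equation}
\end{theo}

Formula (\ref{blocks}) is usually stated for trivial determinant, with partial flags allowed. To pass to the general case, we may assume $\xi'=\cO(-ez)$ for a further point $z$. The stack of inclusions $E\subset E'$ with $E'/E\cong\mathbb C_z^e$ and $\det E'\cong\cO$ is a Grassmann bundle over $\cP$. On it, $\cD(E)=\cD(E')\otimes\det(E'/E)$, and the last factor has weight $\varpi_e$. This gives (\ref{blocks}).

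\section{Hecke fibrations}\label{sec-hecke}

In this section, $\cP$ is the stack above with two marked points $x,y$. We denote the successive quotients at $x$ by $A_1,\dots,A_r$, and those at $y$ by $B_1,\dots,B_r$.

The flag at $x$ is the same as a chain of bundles
$$\dots\supset E_0=E\supset E_1\supset\dots\supset E_r=E(-x)\supset\cdots$$
with $E_{i+r}=E_i(-x)$ and $E_{i-1}/E_i=A_i$. Note that $\det E_i=(\det E)(-ix)$, and that $A_{i+r}\cong A_i$ as line bundles on $\cP$. For $i\in\mathbb Z/r$, let $f_i$ be the morphism which forgets the $E_j$ with $j\equiv i$. It is the $\mathbb P^1$-bundle of lines in $E_{i-1}/E_{i+1}$. On its fibres,
\begin{equation}\label{degrees}
\deg A_i=1,\quad\deg A_{i+1}=-1,
\end{equation}
while the other $A_j$ and all the $B_j$ have degree zero. Forgetting one step of the flag at $y$ gives $r-1$ more $\mathbb P^1$-bundles. We call these $2r-1$ morphisms the \emph{Hecke fibrations}. The line bundle $\omega_\cP^{-1}$ has degree two on the fibres of each of them.

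\begin{prop}\label{klt-par}
Let $\Delta$ be an effective $\mathbb Q$-divisor on $\cP$ which has degree less than $1$ on the fibres of every Hecke fibration. Then $(\cP,\Delta)$ is klt.
\end{prop}

The proof depends on the following form of the product theorem \cite{Hw}.

\begin{lem}\label{product}
Let $U$ be a smooth variety and $f:U\times\mathbb P^1\to U$ the projection. Let $\Delta$ be an effective $\mathbb Q$-divisor of degree less than $1$ on the fibres of $f$. Then the non-klt locus of $\Delta$ is a union of fibres.
\end{lem}

\begin{proof}
The class $\cO(-1)-K_{U\times\mathbb P^1}-\Delta$ has positive degree on the fibres, so it is $f$-ample. Relative Nadel vanishing gives $R^1f_*(\cJ(\Delta)\otimes\cO(-1))=0$. Thus $\cJ(\Delta)$ is $0$-regular relative to $f$, and $f^*f_*\cJ(\Delta)\to\cJ(\Delta)$ is surjective (cf. \cite[Section 1.8]{La}). Since $f_*\cJ(\Delta)$ is an ideal of $\cO_U$, the lemma follows.
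\end{proof}

\begin{proof}[Proof of Proposition \ref{klt-par}]
By Lemma \ref{product}, applied on smooth charts, the non-klt locus contains every fibre of a Hecke fibration which it meets. It is not the whole of $\cP$. Thus it suffices to join any two $\mathbb C$-points of $\cP$ by a finite chain of such fibres.

On the affine curve $\Sigma\setminus\{x\}$, every vector bundle is the sum of its determinant and a trivial bundle. So the two bundles are isomorphic there, compatibly with their determinants. Hence the two points differ only in the flag at $y$ and in the chain of lattices at $x$, and the two chains have the same determinant lattices.

Let $z$ be a local parameter at $x$. The group $SL_r(\mathbb C((z)))$ acts transitively on such chains. It is generated by the minimal parahoric subgroups $P_i$, $i\in\mathbb Z/r$, where $P_i$ stabilizes the lattices $E_j$, $j\not\equiv i$, of the first chain $E_\bullet$ \cite{IM}. Write the second chain as $p_1\cdots p_lE_\bullet$ with $p_j\in P_{i_j}$. Then $p_1\cdots p_{j-1}E_\bullet$ and $p_1\cdots p_jE_\bullet$ lie on one fibre of $f_{i_j}$. The flags at $y$ are joined in the same way, by the minimal parabolic subgroups of $SL_r(\mathbb C)$.
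\end{proof}

\section{Degeneration to a nodal curve}\label{sec-deg}

Let $R=\mathbb C[[t]]$, with fraction field $K$. By \emph{enlarging} $R$ we mean replacing it by its integral closure in a finite extension of $K$. The constructions below commute with this operation, and their special fibres do not change.

\subsection{A family of cyclic covers}

Let $\mathcal C\to\Spec R$ be a family of stable curves of genus $g$, with smooth generic fibre $C_K$. Suppose that the special fibre $C_0$ is irreducible with exactly one node. Let $\Sigma$ be the normalization of $C_0$, and $x,y\in\Sigma$ the points over the node. Let $G$ be a cyclic group of order $r$, with generator $\sigma$.

An $r$-th root of $\cO_\Sigma(x-y)$ defines a $G$-cover $q:\tilde\Sigma\to\Sigma$, which is totally ramified at two points $\tilde x,\tilde y$ and \'etale elsewhere. The group acts on $T^*_{\tilde x}\tilde\Sigma$ by a faithful character $\chi$, and on $T^*_{\tilde y}\tilde\Sigma$ by $\chi^{-1}$. Gluing $\tilde x$ to $\tilde y$, we get an admissible $G$-cover $Y_0\to C_0$. Its deformation space maps to that of $C_0$ by
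$$(t_1,t_2,\dots,t_{3g-3})\mapsto(t_1^r,t_2,\dots,t_{3g-3})$$
(cf. \cite{ACV}). Hence, after enlarging $R$, it extends to a $G$-cover $\pi:Y\to\mathcal C$. The action is free outside the node $o\in Y_0$, and for some $b\geq1$,
\begin{equation}\label{node}
\hat\cO_{Y,o}=R[[u,v]]/(uv-t^b),
\end{equation}
where $u$ and $v$ have characters $\chi$ and $\chi^{-1}$. The cover $Y_K\to C_K$ is \'etale and geometrically connected. In particular, equivariant bundles on $Y_K$ are the same as bundles on $C_K$.

For a line bundle $L$ on $Y$, let $\Ind(L)=\bigoplus_{j=0}^{r-1}(\sigma^j)^*L$ be the induced equivariant bundle. On the generic fibre it corresponds to $\pi_*L$. Its fibre at $o$ is the regular representation of $G$. We fix a line bundle $L_0$ on $Y$ of relative degree $d$, and put
$$\xi=\det\Ind(L_0).$$
It descends to a line bundle $\xi_K$ of degree $d$ on $C_K$.

\begin{defi}
Let $\cB\to\Spec R$ be the stack of $G$-equivariant vector bundles $F$ of rank $r$ on the fibres of $Y$, with an equivariant isomorphism $\det F\cong\xi$, such that on the special fibre $F_o$ is the regular representation.
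\end{defi}

The last condition is open. The usual construction by Quot schemes shows that $\cB$ is algebraic and locally of finite type. It is smooth over $R$, since obstructions lie in the invariant part of an $H^2$ on a curve. Its generic fibre is $\Bun_{C_K}(r,\xi_K)$. Not every bundle on $C_K$ extends to a section of $\cB$, but the fixed points of Lemma \ref{prym} do.

\begin{lem}\label{extension}
Let $\Gamma$ be a divisor on $Y_{\bar K}$. After enlarging $R$, there is a section $\Spec R\to\cB$ whose generic point is the bundle $\pi_*(L_0(\Gamma-\sigma^*\Gamma))$.
\end{lem}

\begin{proof}
We may assume that $\Gamma$ is defined over $K$. Its closure $\bar\Gamma$ is a Weil divisor on the normal surface $Y$, and it is Cartier outside $o$. The class group of (\ref{node}) is generated by the ideal $(u,t)$, so $\sigma$ acts trivially on it. Thus $\Gamma'=\bar\Gamma-\sigma^*\bar\Gamma$ is Cartier on $Y$. Since $\sum_j(\sigma^j)^*\Gamma'=0$, the determinant of $\Ind(L_0(\Gamma'))$ is equivariantly isomorphic to $\xi$. This bundle gives the section.
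\end{proof}

\subsection{The special fibre}

Let $T=\{z\in(\mathbb C^*)^r~|~z_1\cdots z_r=1\}$. Its character lattice is $\Lambda$.

\begin{prop}\label{special}
There is a line bundle $\xi'$ of degree $d-r$ on $\Sigma$ such that the special fibre $\cB_0$ is a $T$-torsor $p:\cB_0\to\cP$, where $\cP$ is the stack of Section \ref{sec-hecke} for $(\Sigma,x,y,\xi')$. Moreover, the weight decomposition of $p_*\cO_{\cB_0}$ is
\begin{equation}\label{N-mu}
p_*\cO_{\cB_0}=\bigoplus_{\mu\in\Lambda}\mathcal N_\mu,\qquad \mathcal N_\mu=\bigotimes_{i=1}^r\big(A_i\otimes B_{r+1-i}^{-1}\big)^{\mu_i}=L_x(\mu)\otimes L_y(\mu^*).
\end{equation}
\end{prop}

\begin{proof}
An equivariant bundle on $Y_0$ is an equivariant bundle $F$ on $\tilde\Sigma$ together with an equivariant isomorphism $F_{\tilde x}\to F_{\tilde y}$. Put
$$E_{i,j}=\big(q_*F(-i\tilde x-j\tilde y)\big)^G,\qquad E=E_{0,1}.$$
By the correspondence between equivariant and parabolic bundles \cite{Bi}, the bundles $F$ whose fibres at $\tilde x$ and $\tilde y$ are regular representations are equivalent, also in families, to bundles $E$ with complete flags at $x$ and $y$. The successive quotients are
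\begin{align*}
A_i&=E_{i-1,1}/E_{i,1}=\big(F_{\tilde x}\otimes(T^*_{\tilde x}\tilde\Sigma)^{i-1}\big)^G,\\
B_j&=E_{0,j}/E_{0,j+1}=\big(F_{\tilde y}\otimes(T^*_{\tilde y}\tilde\Sigma)^{j}\big)^G.
\end{align*}
Thus, up to constant lines,
\begin{equation}\label{eigen}
A_i=\text{the $\chi^{1-i}$-eigenspace of }F_{\tilde x},\qquad B_j=\text{the $\chi^{j}$-eigenspace of }F_{\tilde y}.
\end{equation}

The map $q^*E\to F$ has elementary divisors of orders $0,\dots,r-1$ at $\tilde x$ and $1,\dots,r$ at $\tilde y$. Hence
$$q^*\det E=(\det F)\Big(-\tfrac{r(r-1)}2\tilde x-\tfrac{r(r+1)}2\tilde y\Big).$$
So an equivariant isomorphism $\det F\cong\xi|_{\tilde\Sigma}$ is the same as an isomorphism $\det E\cong\xi'$, where $\xi'$ is the determinant of the bundle $E$ attached to $\Ind(L_0)$. Since $\xi|_{\tilde\Sigma}$ has degree $rd$, we get $\deg\xi'=d-r$.

By (\ref{eigen}), the gluing consists of $r$ isomorphisms $A_i\to B_{r+1-i}$. Compatibility with the determinant prescribes their product. The gluings therefore form a $T$-torsor, and (\ref{N-mu}) follows.
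\end{proof}

In particular, $\cB_0$ is irreducible and $\omega_{\cB_0}=p^*\omega_\cP$.

\section{Basis type divisors on the special fibre}

In this section, we fix $m\geq1$ and study
$$V_0=H^0(\cB_0,\omega_{\cB_0}^{-m})=\bigoplus_{\mu\in\Lambda}W_\mu,\qquad W_\mu=H^0(\cP,\omega_\cP^{-m}\otimes\mathcal N_\mu).$$

\subsection{The weight polytope and its barycentre}

For $i\in\mathbb Z/r$, set
$$l_i(\mu)=2m+\mu_i-\mu_{i+1}.$$
Then $mP=\{\mu~|~l_i(\mu)\geq0,~\forall~i\}$, where $P$ is the simplex (\ref{polytope}).

\begin{prop}\label{weights}
The spaces $W_\mu$ have the following properties.
\begin{itemize}
\item[(1)] $W_\mu=0$ unless $\mu\in mP$.
\item[(2)] $\dim V_0=\dim_KH^0(\cB_K,\omega_{\cB_K}^{-m})$.
\item[(3)] $\sum_\mu(\dim W_\mu)\,\mu=0$ in $\Lambda$.
\end{itemize}
\end{prop}

\begin{proof}
By (\ref{degrees}), the line bundle $\omega_\cP^{-m}\otimes\mathcal N_\mu$ has degree $l_i(\mu)$ on the fibres of $f_i$. This gives (1).

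Put $k=2rm$ and $\lambda=2m\rho+\mu$. Then $l_i(\mu)=\lambda_i-\lambda_{i+1}$ for $1\leq i<r$, and $l_r(\mu)=k-\lambda_1+\lambda_r$. So $\mu\mapsto\lambda$ is a bijection from $\Lambda\cap mP$ onto $\Lambda_k$. By (\ref{canonical-par}) and (\ref{N-mu}),
$$\omega_\cP^{-m}\otimes\mathcal N_\mu\cong\cD^k\otimes L_x(\lambda)\otimes L_y(\lambda^*).$$
Let $d\equiv-e\pmod r$ with $0\leq e<r$. Since $\deg\xi'\equiv d\pmod r$, Theorem \ref{verlinde} gives
$$\dim V_0=\sum_{\lambda\in\Lambda_k}N_{g-1}(k;\lambda,\lambda^*,k\varpi_e)=N_g(k;k\varpi_e).$$
By (\ref{canonical}) and (\ref{blocks}), this is the dimension on the generic fibre. Thus (2) is true.

Finally, $F\mapsto F\otimes\chi$ preserves the determinant, so it is an automorphism of $\cP$. By (\ref{eigen}), it pulls $A_i$ back to $A_{i+1}$ and $B_j$ back to $B_{j-1}$. Hence it permutes the line bundles $A_i\otimes B_{r+1-i}^{-1}$ cyclically. It also preserves $\omega_\cP$. So $\dim W_\mu$ is invariant under cyclic permutation of the coordinates of $\mu$, and the sum in (3) is a fixed element of $\Lambda$. The only such element is zero.
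\end{proof}

\subsection{The klt estimate}

Let $N=\dim V_0$. Basis type divisors on $\cB_0$ are defined by (\ref{basis-type}).

\begin{prop}\label{klt-special}
For every complete flag $V_0^\bullet$ in $V_0$, there is an adapted basis type divisor $D_0$ such that $(\cB_0,cD_0)$ is klt for all rational $c$ with $0<c<\frac12$.
\end{prop}

\begin{proof}
Choose a one-parameter subgroup $\nu$ of $T$ such that $\mu\mapsto\langle\mu,\nu\rangle$ is injective on $\Lambda\cap mP$. For $0\neq s\in V_0$, let ${\rm in}(s)$ be the non-zero weight component of $s$ for which $\langle\mu,\nu\rangle$ is smallest. We call this number the order of $s$.

Choose $s_j\in V_0^j\setminus V_0^{j-1}$ of maximal order, and let $D_0$ be the divisor of this basis. Let $\mu^j$ be the weight of ${\rm in}(s_j)$. The sections ${\rm in}(s_j)$ are linearly independent. Otherwise there is a relation $\sum_{i\leq j}c_i\,{\rm in}(s_i)=0$ with $c_j\neq0$, in which all the terms have the same weight. Then $\sum c_is_i\in V_0^j\setminus V_0^{j-1}$ has larger order than $s_j$, which is impossible. So the ${\rm in}(s_j)$ form a basis of weight vectors, and Proposition \ref{weights} (3) gives
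\begin{equation}\label{bar}
\sum_j\mu^j=0,\qquad\sum_jl_i(\mu^j)=2mN,\quad\forall~ i.
\end{equation}

Regard ${\rm in}(s_j)$ as a section of $\omega_\cP^{-m}\otimes\mathcal N_{\mu^j}$ on $\cP$, and put
$$\Delta=\frac1{mN}\sum_j\dv\big({\rm in}(s_j)\big).$$
By (\ref{bar}), $\Delta$ is an anticanonical $\mathbb Q$-divisor of $\cP$. Thus $c\Delta$ has degree $2c<1$ on the fibres of all Hecke fibrations. By Proposition \ref{klt-par},
\begin{equation}\label{base-klt}
(\cP,c\Delta)\text{ is klt}.
\end{equation}

It remains to compare $D_0$ with $\Delta$. Let $U\to\cP$ be a smooth chart, with $U$ a connected affine variety on which $\omega_\cP$ and the torsor $p$ are trivial. The charts $U\times T$ cover $\cB_0$. On such a chart, $s_j=\sum_\mu h_{j,\mu}z^\mu$ with $h_{j,\mu}\in\cO(U)$. Since $\cP$ is irreducible, $h_{j,\mu^j}\neq0$.

Identify $T$ with the open torus of $\mathbb P^{r-1}$ by $z_i=w_i/w_{i-1}$, $i\in\mathbb Z/r$. Then
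$$(w_1\cdots w_r)^{2m}z^\mu=\prod_iw_i^{l_i(\mu)}.$$
By Proposition \ref{weights} (1), for $\tau\in\mathbb A^1$ the expression
$$s_j^\tau=\sum_\mu\tau^{\langle\mu-\mu^j,\nu\rangle}h_{j,\mu}\prod_iw_i^{l_i(\mu)}$$
is a non-zero form of degree $2rm$ in $w$, which depends polynomially on $\tau$. Define divisors on $U\times\mathbb P^{r-1}$ by
$$D^\tau=\frac1{mN}\sum_j\dv(s_j^\tau).$$
Then $D^1$ restricts to $D_0$ on $U\times T$, and $D^\tau=\nu(\tau)^*D^1$ for $\tau\neq0$. By (\ref{bar}),
\begin{equation}\label{limit}
D^0=\Delta|_U\times\mathbb P^{r-1}+2\sum_iU\times\{w_i=0\}.
\end{equation}
By (\ref{base-klt}) and $2c<1$, the pair $(U\times\mathbb P^{r-1},cD^0)$ is a product of two klt pairs. Hence it is klt.

Let $\zeta\in U\times T$. The map $\tau\mapsto\nu(\tau)^{-1}\zeta$ extends to a morphism $\mathbb A^1\to U\times\mathbb P^{r-1}$. By Lemma \ref{semicont}, $cD^\tau$ is klt at $\nu(\tau)^{-1}\zeta$ for some $\tau\neq0$. This means that $cD^1$ is klt at $\zeta$.
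\end{proof}

\section{Lower bound of the stability threshold}

We first treat the geometric generic fibre of a degenerating family.

\begin{theo}\label{generic}
Let $\mathcal C\to\Spec R$ be a family of stable curves of genus $g\geq2$, whose generic fibre is smooth and whose special fibre is irreducible with exactly one node. Let $C$ be its geometric generic fibre. Then $\delta(SU_C(r,\xi))\geq\frac12$ for every $r\geq3$ and every line bundle $\xi$ on $C$.
\end{theo}

\begin{proof}
The variety $X=SU_C(r,\xi)$ depends on $\xi$ only through its degree $d$. So we may use the cover $\pi$, the determinant and the stack $\cB$ of Section \ref{sec-deg}.

Suppose that $\delta(X)<c<\frac12$ for a rational number $c$. We apply Proposition \ref{fixed-point} to the automorphism $[E]\mapsto[E\otimes\eta]$ defined by $\pi$. It gives an integer $m$, a complete flag $V^\bullet$ in $H^0(X,-mK_X)$ and a polystable bundle $E$ with $[E]$ fixed, such that
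\begin{equation}\label{not-klt}
(X,cD)\text{ is not klt at }[E]\text{ for any $D$ adapted to }V^\bullet.
\end{equation}
Enlarge $R$ so that the flag is defined over $K$. By Lemmas \ref{prym} and \ref{extension}, we may also assume that $E$ is the generic point of a section $\epsilon:\Spec R\to\cB$.

Set
$$V_K=H^0(\cB_K,\omega_{\cB_K}^{-m}),\qquad V_R=H^0(\cB,\omega_{\cB/R}^{-m}).$$
By (\ref{same-sections}), we can regard $V^\bullet$ as a flag in $V_K$. The stack $\cB$ is regular and irreducible, and $\cB_0=\dv(t)$ is a prime divisor. Thus
$$V_R=\{s\in V_K~|~\ord_{\cB_0}(s)\geq0\}.$$
This is the unit ball of a norm on a finite-dimensional space over the complete field $K$, so it is a free $R$-module of rank $\dim_KV_K$. The restriction map $V_R/tV_R\to V_0$ is injective. By Proposition \ref{weights} (2), it is an isomorphism.

The submodules $V^j\cap V_R$ are saturated, so they reduce to a complete flag in $V_0$. Take the adapted basis given by Proposition \ref{klt-special}, and lift its $j$-th member to $s_j\in V^j\cap V_R$. Then $s_1,\dots,s_N$ is a basis of $V_K$ adapted to $V^\bullet$. Let $D$ be its basis type divisor on $\cB$. The support of $D$ does not contain $\cB_0$, and $(\cB_0,cD|_{\cB_0})$ is klt.

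Since $R$ is complete with residue field $\mathbb C$, the section $\epsilon$ lifts to a smooth chart of $\cB$. By Lemma \ref{semicont}, the pair $(\cB_{\bar K},cD)$ is klt at $E$. By Lemma \ref{descent}, applied to $s_1\cdots s_N$, the pair $(X,cD)$ is klt at $[E]$. This contradicts (\ref{not-klt}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $d$. \'Etale locally on the moduli stack of smooth curves, there is a line bundle of degree $d$ on the universal curve, and the varieties $SU_C(r,\xi)$ form a flat family of Gorenstein Fano varieties. By Theorem \ref{openness}, the condition $\delta\geq\frac12$ defines a Zariski open subset $U_d\subset M_g$.

By the assumption on $S$, there is a family as in Theorem \ref{generic} whose generic point maps to $S$. Hence $U_d\cap S\neq\emptyset$. Since $U_d$ depends only on $d$ modulo $r$ and $S$ is irreducible, we can take $S^\circ=S\cap\bigcap_dU_d$.
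\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-main}]
On a Fano manifold, the supremum of those $t\leq1$ for which some $\omega\in2\pi c_1(X)$ satisfies ${\rm Ric}(\omega)>t\omega$ is $\min\{\delta(X),1\}$ \cite{BBJ, CRZ}. This gives (1). Part (2) follows from the inequality
$$(-K_X)^n\leq\Big(1+\frac1n\Big)^n\delta(X)^{-n}\,\widehat{\rm vol}(x,X)$$
of \cite[Theorem D]{BJ}.
\end{proof}

\begin{rem}\label{rem-loss}
The restriction $c<\frac12$ is used only in (\ref{base-klt}) and for the coefficient $2$ in (\ref{limit}). In (\ref{base-klt}), we use nothing about $\Delta$ except its class. Proposition \ref{klt-par} is sharp for arbitrary divisors, by Example \ref{exa-theta}. A better constant would have to use the fact that $\Delta$ comes from bases of the spaces $W_\mu$.
\end{rem}

\section{Examples}

We end with some families of curves to which Theorem \ref{main} applies, and an example which shows the limits of estimates for single divisors.

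\begin{exa}
For every $r\geq3$, (\ref{main-ineq}) holds for a general hyperelliptic curve of genus $g\geq2$, and for a general plane curve of any degree at least four.
\end{exa}

In the first case, let $h$ be a polynomial of degree $2g+2$ with one double root and $2g$ simple roots. Then $y^2=h(x)$ defines an irreducible curve with one node in the closure of the hyperelliptic locus. In the second case, we take an irreducible plane curve with one node. Since there are only countably many ranks, a very general curve in either family satisfies (\ref{main-ineq}) for all $r\geq3$ at once.

\begin{exa}\label{exa-divisor}
Let $g\geq4$. Then Theorem \ref{main} applies to every prime divisor $S\subset M_g$. Consequently, for each $r\geq3$, the curves for which (\ref{main-ineq}) fails form a closed subset of codimension at least two.
\end{exa}

Suppose that the closure $\bar S$ contains no irreducible curve with one node. Write its class as $a\lambda-\sum_i b_i\delta_i$ in terms of the Hodge and boundary classes. Its pull-back under the gluing map $M_{g-1,2}\to\overline M_g$ is
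$$a\lambda+b_0(\psi_1+\psi_2),$$
and this must vanish. Since $g-1\geq3$, the classes $\lambda,\psi_1,\psi_2$ are linearly independent \cite{AC}. Hence $a=0$, and a multiple of $S$ is the divisor of a regular function on $M_g$. But such a function is constant, because the boundary of $M_g$ in its Satake compactification has codimension at least two. This is a contradiction.

\begin{exa}\label{exa-theta}
Let $\xi$ be trivial. Then $\alpha(X)\leq\frac1{2r}$. Moreover, the bound $1$ in Proposition \ref{klt-par} cannot be improved.
\end{exa}

For a line bundle $M$ of degree $g-1$, the locus $\Theta=\{E~|~H^0(C,E\otimes M)\neq0\}$ is an effective divisor of class $\cD$. By (\ref{canonical}), $2r\Theta$ is anticanonical, which gives the first assertion. When $\xi'$ is trivial, the corresponding divisor on $\cP$ has degree $1$ on the fibres of $f_r$ and degree $0$ on the fibres of the other Hecke fibrations. It is not klt. Thus a single anticanonical divisor can have all of its degree $2r$ along one fibration. For the limit $\Delta$ of a basis type divisor, the barycentre condition (\ref{bar}) distributes this degree equally among $f_1,\dots,f_r$.

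\begin{thebibliography}{TUY}

\bibitem[ACV]{ACV} D. Abramovich, A. Corti and A. Vistoli, \textit{Twisted bundles and admissible covers}, Comm. Algebra 31 (2003), 3547--3618.

\bibitem[AC]{AC} E. Arbarello and M. Cornalba, \textit{The Picard groups of the moduli spaces of curves}, Topology 26 (1987), 153--171.

\bibitem[BFQ]{BFQ} P. Baum, W. Fulton and G. Quart, \textit{Lefschetz-Riemann-Roch for singular varieties}, Acta Math. 143 (1979), 193--211.

\bibitem[BL]{BL} A. Beauville and Y. Laszlo, \textit{Conformal blocks and generalized theta functions}, Comm. Math. Phys. 164 (1994), 385--419.

\bibitem[BBJ]{BBJ} R. Berman, S. Boucksom and M. Jonsson, \textit{A variational approach to the Yau-Tian-Donaldson conjecture}, J. Amer. Math. Soc. 34 (2021), 605--652.

\bibitem[Bi]{Bi} I. Biswas, \textit{Parabolic bundles as orbifold bundles}, Duke Math. J. 88 (1997), 305--325.

\bibitem[BH]{BH} I. Biswas and J. Hurtubise, \textit{Degenerations of bundle moduli}, arXiv:2109.13358.

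\bibitem[BJ]{BJ} H. Blum and M. Jonsson, \textit{Thresholds, valuations, and K-stability}, Adv. Math. 365 (2020), 107062.

\bibitem[BLX]{BLX} H. Blum, Y. Liu and C. Xu, \textit{Openness of K-semistability for Fano varieties}, Duke Math. J. 171 (2022), 2753--2797.

\bibitem[Bou]{Bou} J.-F. Boutot, \textit{Singularit\'es rationnelles et quotients par les groupes r\'eductifs}, Invent. Math. 88 (1987), 65--68.

\bibitem[CR]{CR} I. Cheltsov and J. Ross, \textit{K-stability of moduli spaces of rank-two bundles over curves}, arXiv:2612.49442.

\bibitem[CRZ]{CRZ} I. Cheltsov, Y. Rubinstein and K. Zhang, \textit{Basis log canonical thresholds, local intersection estimates, and asymptotically log del Pezzo surfaces}, Selecta Math. 25 (2019), Paper No. 34.

\bibitem[DN]{DN} J.-M. Drezet and M. S. Narasimhan, \textit{Groupe de Picard des vari\'et\'es de modules de fibr\'es semi-stables sur les courbes alg\'ebriques}, Invent. Math. 97 (1989), 53--94.

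\bibitem[FO]{FO} K. Fujita and Y. Odaka, \textit{On the K-stability of Fano varieties and anticanonical divisors}, Tohoku Math. J. 70 (2018), 511--521.

\bibitem[Hw]{Hw} J.-M. Hwang, \textit{Log canonical thresholds of divisors on Fano manifolds of Picard number 1}, Compos. Math. 143 (2007), 89--94.

\bibitem[IM]{IM} N. Iwahori and H. Matsumoto, \textit{On some Bruhat decomposition and the structure of the Hecke rings of $p$-adic Chevalley groups}, Publ. Math. IH\'ES 25 (1965), 5--48.

\bibitem[Ka]{Ka} I. Kausz, \textit{Twisted vector bundles on pointed nodal curves}, arXiv:math/0401443.

\bibitem[LS]{LS} Y. Laszlo and C. Sorger, \textit{The line bundles on the moduli of parabolic $G$-bundles over curves and their sections}, Ann. Sci. \'Ecole Norm. Sup. 30 (1997), 499--525.

\bibitem[La]{La} R. Lazarsfeld, \textit{Positivity in algebraic geometry I, II}, Springer, 2004.

\bibitem[LXZ]{LXZ} Y. Liu, C. Xu and Z. Zhuang, \textit{Finite generation for valuations computing stability thresholds and applications to K-stability}, Ann. of Math. 196 (2022), 507--566.

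\bibitem[Mu]{Mu} M. Musta\c t\u a, \textit{Singularities of pairs via jet schemes}, J. Amer. Math. Soc. 15 (2002), 599--615.

\bibitem[Na]{Na} A. Nadel, \textit{Multiplier ideal sheaves and K\"ahler-Einstein metrics of positive scalar curvature}, Ann. of Math. 132 (1990), 549--596.

\bibitem[NR]{NR} M. S. Narasimhan and S. Ramanan, \textit{Generalised Prym varieties as fixed points}, J. Indian Math. Soc. 39 (1975), 1--19.

\bibitem[Ne]{Ne} A. Neeman, \textit{The topology of quotient varieties}, Ann. of Math. 122 (1985), 419--459.

\bibitem[Pa]{Pa} C. Pauly, \textit{Espaces de modules de fibr\'es paraboliques et blocs conformes}, Duke Math. J. 84 (1996), 217--235.

\bibitem[Sm]{Sm} E. Smirnov, \textit{Singularities of divisors on flag varieties via Hwang's product theorem}, arXiv:1609.07771.

\bibitem[So]{So} P. Solis, \textit{A complete degeneration of the moduli of $G$-bundles on a curve}, arXiv:1311.6847.

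\bibitem[TUY]{TUY} A. Tsuchiya, K. Ueno and Y. Yamada, \textit{Conformal field theory on universal family of stable curves with gauge symmetries}, Adv. Stud. Pure Math. 19 (1989), 459--566.

\bibitem[WW]{WW} J. Wang and X. Wen, \textit{Stability of representation cohomology sheaves on moduli spaces of bundles}, arXiv:2610.01481.

\bibitem[WZ]{WZ} X.-J. Wang and X. Zhu, \textit{K\"ahler-Ricci solitons on toric manifolds with positive first Chern class}, Adv. Math. 188 (2004), 87--103.

\bibitem[XZ]{XZ} C. Xu and Z. Zhuang, \textit{Open problems in K-stability of Fano varieties}, arXiv:2601.15576.

\bibitem[Zh]{Zh} Z. Zhuang, \textit{Equivariant K-stability and optimal destabilization}, Invent. Math. 226 (2021), 195--223.

\end{thebibliography}

\end{document}
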